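# Optimal conditional prediction sets for sparse mixtures of experts, without identifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javanmard, Shao and Bien gave prediction sets with asymptotic conditional coverage for high-dimensional mixtures of linear experts. They assume an estimation rate that they leave as a conjecture, and under that conjecture they need sparsity $s=o(n^{1/4})$. We construct sets that are conditionally valid in finite samples, simultaneously at all covariate values. Under a lower bound on low-dimensional marginals of the design, their overcoverage and excess length at bounded test points are of order $\sqrt{s\log(ep/s)/n}$ when $p\ge s\log n$. We show that this rate is minimax. The experts need not be separated or identifiable. We also show that the original $\ell_1$-penalized procedure is valid when $s\log p=o(n)$. For separated experts, we attain the conjectured estimation rate and prove asymptotic normality when $s\log p=o(\sqrt n)$. The main tool is a dimension-free extrapolation inequality for softmax mixtures.

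## 1. The problem and previous results

We observe $n$ independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$. Write $\bar x=(1,x)$, and let $\phi_\sigma$ be the $N(0,\sigma^2)$ density. The conditional density of $Y$ is
$$
f_\theta(y\mid x)=\sum_{k=1}^K\pi_k(x)\,\phi_{\sigma_k}(y-\bar x^\top\beta_k),\qquad
\pi_k(x)=\frac{e^{\bar x^\top\alpha_k}}{Z_\theta(x)},\qquad Z_\theta(x)=\sum_l e^{\bar x^\top\alpha_l},
$$
where $\theta=(\alpha_k,\beta_k,\sigma_k)_{k\le K}$ and $K$ is fixed. We call the last $p$ coordinates of $\alpha_k$ or $\beta_k$ its *slope*. The goal is a short set that contains a new response with probability at least $1-q$, given its covariate $x$.

Javanmard, Shao and Bien [1] assume that some estimator has $\ell_1$ error $O_P(\eta)$, where
$$
\sqrt n\,\log(np)\,\eta^2\to0. \tag{A1}
$$
They also assume:

- a sub-Gaussian design, and bounds on the $\sigma_k$ and on $\|\beta_k-\beta_l\|_2$;
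- $\log p=o(n^{1/4}/\sqrt{\log n})$;
- $\|\Sigma_k^{-1}x\|_1=O(\|x\|_2)$, for certain weighted covariance matrices $\Sigma_k$.

Their Theorem 3.1 asserts asymptotic normality of debiased expert means. Their Theorem 3.2 asserts asymptotic conditional coverage, with no rate and no bound on length. They do not verify (A1). They conjecture that $\eta=s\sqrt{\log p\log n/n}$ is attainable for $s$-sparse parameters, in which case (A1) forces $s=o(n^{1/4})$. All comparisons here are with the arXiv version of [1].

The closest other results that I know are these.

- Yue et al. [2] extend the construction to mixed effects, in fixed dimension and assuming identifiability.
- Zhang et al. [3] and Wang, Zhang and Mai [4] obtain sparse estimation rates for separated experts with constant mixing weights.
- For softmax gates, Nguyen et al. [5] prove a Lasso oracle inequality. Nguyen, Nguyen and Ho [6] prove density and parameter rates in fixed dimension, with slower parameter rates when experts coincide. Both papers average the density loss over the design, so their density bounds do not control a given $x$.
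- Ohn [7] finds the minimax uniform conditional coverage error $(\log n/n)^{b/(2b+p)}$ over $b$-Hölder densities. This does not tend to zero in high dimension.

## 2. Results

Write $\|\cdot\|$ for the Euclidean norm of a vector. Let $|x|_s$ be the Euclidean norm of the $s$ entries of $x$ that are largest in absolute value, so that $|x|_s\le\min(\|x\|,\sqrt s\|x\|_\infty)$.

Let $P_{\theta,x}$ be the law of $Y$ given $X=x$. Let $L_{\theta,x}(t)$ be the least length of a set of $P_{\theta,x}$-probability $t$. Put
$$
d_x(\theta,\theta')=\mathrm{TV}(P_{\theta,x},P_{\theta',x}),\qquad d(\theta,\theta')=\mathbb E\,d_X(\theta,\theta').
$$
Thus $d$ is the total variation distance between the joint laws $P_\theta$ and $P_{\theta'}$ of $(X,Y)$.

Fix $B\ge1$ and $1\le s\le\min(n,p)$.

- $\mathcal G$ is the set of parameters with $\max_k\|\alpha_k\|\le B$. The $\beta_k$ and the $\sigma_k>0$ are unrestricted.
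- $\Theta_s\subset\mathcal G$ consists of the parameters whose slopes together use at most $s$ features.
- A parameter in $\mathcal G$ is *separated* if every $\sigma_k$, and every $\|\beta_k-\beta_l\|+|\sigma_k-\sigma_l|$ with $k\ne l$, lies in $[1/B,B]$.

Experts in $\Theta_s$ may coincide, so $K$ may overstate their number. To compare parameters we use the coordinates
$$
[\theta]=\big((\alpha_k-\alpha_K)_{k<K},\ (\beta_k)_{k\le K},\ (\log\sigma_k)_{k\le K}\big).
$$
Let $D(\theta,\theta')$ be the minimum of $\|[\theta]-[\theta']\|$ over relabelings of the experts of $\theta$.

We use the following design conditions only where stated.

**(D)** There are $\rho,\kappa>0$ with the following property. For every subspace $V$ with $1\le\dim V\le4K$, the law of the projection $\Pi_VX$ is at least $\kappa$ times the uniform law on $\{v\in V:\|v\|\le\rho\}$.

**(SG)** $\|w^\top X\|_{\psi_2}\le B\|w\|$ for all $w$.

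Condition (D) holds, with constants independent of $p$, for centered Gaussian or log-concave designs whose covariance eigenvalues are bounded above and below [8, Theorem 5.14]. Unless stated otherwise, $c,C>0$ depend only on $K,B,\rho,\kappa$.

Throughout, set
$$
\nu=1\ \text{ if $\theta$ is separated},\qquad \nu=2K^2-1\ \text{ otherwise}.
$$

**Theorem 1 (extrapolation).** *Assume (D). Let $\theta,\theta'\in\mathcal G$, and let $V$ be the span of their $4K$ slopes. For every $x\in\mathbb R^p$,*
$$
d_x(\theta,\theta')\le C\,(1+\|\Pi_Vx\|)^{\nu}\,d(\theta,\theta'). \tag{1}
$$
*If $\theta$ is separated, then also $\min\{1,D(\theta,\theta')\}\le C\,d(\theta,\theta')$.*

The right side of (1) is linear in $d$ even where the parameters cannot be estimated. This is what lets us dispense with (A1).

**Theorem 2 (main theorem).** *Let $\delta\in(0,1)$ and*
$$
\varepsilon=\sqrt{\frac{s\log(ep/s)+s\log\log(en/s)+\log(1/\delta)}{n}}.
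$$
*There are an estimator $\hat\theta\in\Theta_s$ and sets $\hat\Omega_q(x)$, depending only on the data and $(K,B,s,\delta)$, with the following property. For every design and every $\theta\in\Theta_s$, with probability at least $1-\delta$, statements (a)–(c) hold simultaneously for all $x\in\mathbb R^p$ and $q\in(0,1)$.*

*(a) $P_{\theta,x}(\hat\Omega_q(x))\ge1-q$, and $d(\hat\theta,\theta)\le C_K\varepsilon$, where $C_K$ depends only on $K$.*

*(b) Assume (D), and put $\Delta(x)=C(1+|x|_s)^\nu\varepsilon$. Then $P_{\theta,x}(\hat\Omega_q(x))\le1-q+\Delta(x)$. If $\Delta(x)\le q/2$, then*
$$
|\hat\Omega_q(x)|\le L_{\theta,x}(1-q)+21Kq^{-2}\big(\max_k\sigma_k\big)\Delta(x).
$$

*(c) Assume (D), that $\theta$ is separated, and that $\varepsilon\le c$. After relabeling,*
$$
\|[\hat\theta]-[\theta]\|\le C\varepsilon,\qquad \|[\hat\theta]-[\theta]\|_1\le C\sqrt s\,\varepsilon .
$$

By (a), for $\delta<q$ the set $\hat\Omega_{q-\delta}(x)$ has coverage at least $1-q$ after averaging over the training data. This is the target of [1], and here it holds for every $n$ and $x$.

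If $p\ge s\log n$ and $\delta\ge1/p$, then $\varepsilon\asymp\sqrt{s\log(ep/s)/n}$. Part (c) therefore shows that the rate conjectured in [1] is attainable for separated experts, without its factor $\sqrt{\log n}$.

Call a set $\Omega$ *$\gamma$-accurate at $x$* if $P_{\theta,x}(\Omega)\ge1-q-\gamma$ and $|\Omega|\le L_{\theta,x}(1-q)+\gamma$.

**Theorem 3 (lower bounds).** *Let $B\ge K\ge2$, $X\sim N(0,I_p)$ and $r\ge1$. There is $c=c(K,q)>0$ such that, for any procedure, each of the following events has probability at least $1/4$ under some separated $\theta\in\Theta_s$.*

*(a) (For $p\ge64s$.) The procedure is not $\gamma$-accurate at some $x$ with $\|x\|=r$, where*
$$\gamma=c\min\Big\{1,\,r\sqrt{s\log(ep/s)/n}\Big\}.$$

*(b) The procedure is not $\gamma$-accurate at the single point $x=(r/\sqrt s)(1,\dots,1)$, which has $|x|_s=r$, where*
$$\gamma=c\min\Big\{1,\,r\sqrt{s\log(1+p/s^2)/n}\Big\}.$$

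So when $p\ge s\max(64,\log n)$, the rate in Theorem 2 is minimax on bounded sets of test points, and $s\log(ep/s)=o(n)$ is necessary. For separated experts the dependence on $|x|_s$ is optimal too.

The next theorem concerns the procedure of [1] itself. Let $\|\theta\|_1=\sum_k(\|\alpha_k\|_1+\|\beta_k\|_1)$, and define
$$
R_n(\theta)=-\frac1n\sum_i\log f_\theta(Y_i\mid X_i),\qquad
\mathrm{pen}(\theta)=\sum_k\big(\lambda_\alpha\|\alpha_k\|_1+\lambda_\beta\|\beta_k\|_1\big).
$$
Let $\hat\theta$ minimize $R_n+\mathrm{pen}$ over $\mathcal G'=\{\theta\in\mathcal G:\text{all }\sigma_k\in[1/B,B]\}$. Let $\gamma_{ik}$ be the posterior probability of expert $k$ for observation $i$ under $\hat\theta$, and put
$$
z_{ik}=(Y_i-\bar X_i^\top\hat\beta_k)/\hat\sigma_k,\qquad S_{ik}=\gamma_{ik}z_{ik}\bar X_i/\hat\sigma_k .
$$
Take any directions $u_k=u_k(x)$ with $\|u_k\|_1\le L_0\|\bar x\|$, where $L_0$ is fixed. The directions of [1] satisfy this by construction. Following [1], define
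$$
\hat\Gamma_k=\bar x^\top\hat\beta_k+\frac1n\sum_iu_k^\top S_{ik},\qquad
b_k^2=\hat\sigma_k^2+\frac1{n^2}\sum_i(u_k^\top S_{ik})^2,\qquad
\tilde f_x=\sum_k\hat\pi_k(x)\phi_{b_k}(\cdot-\hat\Gamma_k).
$$
Their prediction set is the highest-density set of $\tilde f_x$ of mass $1-q$, computed on a grid.

**Theorem 4 (the original procedure).** *Assume (D), (SG), $p\ge2$, $\theta\in\mathcal G'$, and*
$$\zeta:=(1+\|\theta\|_1)\sqrt{\log p/n}\to0.$$
*Let $\lambda_\alpha,\lambda_\beta$ be sufficiently large constant multiples of $\sqrt{\log p/n}$. Then*
$$
\sup_x\ (1+\|x\|)^{-\nu}\,\mathrm{TV}\big(\tilde f_x,f_\theta(\cdot\mid x)\big)=O_P(\sqrt\zeta).
$$
*Hence, uniformly over bounded $x$, the highest-density set has coverage $1-q+O_P(\sqrt\zeta)$ and length at most $L_{\theta,x}(1-q)+O_P(\sqrt\zeta)$.*

For $s$-sparse coefficients of bounded Euclidean norm, $\zeta\to0$ whenever $s\log p=o(n)$. The proof does not need a global minimizer. It applies to any point of $\mathcal G'$ that is stationary in $\beta$ and has objective value no larger than that of $\theta$.

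**Theorem 5 (normality).** *Assume (D), (SG), $p\ge\log n$ and $s\log p=o(\sqrt n)$. Let $\theta\in\Theta_s$ be separated. For any deterministic unit vector $\xi$, Section 8 constructs $\hat\Gamma$ and $\hat v=O_P(1)$ such that, with the true experts labeled to match the fitted ones,*
$$
\sqrt{n/\hat v}\,\big(\hat\Gamma-\xi^\top[\theta]\big)\Rightarrow N(0,1).
$$

This covers each expert mean $\bar x^\top\beta_k$ and each gating log-odds, at any $x$. No $\ell_1$ condition on $x$ is needed.

**Scope.** Condition (D) and the bound on the gates take the place of (A1). Sub-Gaussianity alone would not suffice. For $X$ uniform on $\{\pm1\}^2$, the equal mixtures with means $\pm x_1$ and with means $\pm x_2$ generate the same data but differ at $x=(1,0)$. If (A1) is assumed instead, Lemmas 1 and 2 below show that plug-in sets are already asymptotically valid when $\eta(1+\|x\|_\infty)\to0$.

The results are statistical. I do not claim a polynomial-time algorithm or convergence of EM; see [9] for evidence of computational barriers in sparse mixed regression. The constants are not optimized, and I do not know whether the exponent $2K^2-1$ is sharp.

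## 3. Two elementary lemmas

**Lemma 1.** *Consider two $K$-component normal mixtures with softmax logits $a_k,a_k'$, means $\mu_k,\mu_k'$ and scales $\sigma_k,\sigma_k'$. Their total variation distance is at most*
$$
\sum_k\big(|a_k-a_k'|+|\mu_k-\mu_k'|/\sigma_k+|\log(\sigma_k/\sigma_k')|\big).
$$

*Proof.* Change the logits, then the means, then the log-scales. The corresponding partial derivatives of the density have $L^1$ norm at most $1/2$, $1/\sigma_k$ and $2$. Total variation is half the $L^1$ distance. ∎

A normal mixture density $f$ is analytic and nonconstant, so its level sets are null. For $t\in(0,1)$ it therefore has a superlevel set $\mathrm{HD}(f,t)$ of mass exactly $t$. This is a shortest set of mass at least $t$, and we call its length $L_f(t)$. For $t\ge1$, put $\mathrm{HD}(f,t)=\mathbb R$ and $L_f(t)=\infty$.

**Lemma 2.** *Let $f,g$ be $K$-component normal mixtures, and let $\sigma_{\max}$ be the largest scale in $f$.*

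*(i) If $\mathrm{TV}(f,g)\le\Delta$ and $t\in(0,1)$, then $\mathrm{HD}(g,t)$ has $f$-mass within $\Delta$ of $t$, and length at most $L_f(t+\Delta)$.*

*(ii) If $0<t\le t'\le1-q/2$, then $L_f(t')-L_f(t)\le21Kq^{-2}\sigma_{\max}(t'-t)$.*

*Proof.* (i) The mass bound is immediate. The length bound holds because $\mathrm{HD}(f,t+\Delta)$ has $g$-mass at least $t$.

(ii) Write $\mathrm{HD}(f,t')=\{f\ge a\}$. Since $\int\sqrt{\phi_\sigma}=(8\pi)^{1/4}\sqrt\sigma$ and $\sum_k\sqrt{\pi_k}\le\sqrt K$,
$$
q/2\le\int_{f<a}f\le\sqrt a\int\sqrt f\le(8\pi)^{1/4}\sqrt{aK\sigma_{\max}}.
$$
Thus $1/a\le21Kq^{-2}\sigma_{\max}$. The set $\mathrm{HD}(f,t')\setminus\mathrm{HD}(f,t)$ has mass $t'-t$, and $f\ge a$ on it. ∎

## 4. Proof of Theorem 1

### 4.1 The general case

We use an operator version of Turán's inequality for exponential sums [10]. Related polynomial inequalities were used for transfer learning in [11]. The point specific to our model is that the softmax normalizers cancel the exponential factor in Turán's bound.

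**Lemma 3.** *Let $A_1,\dots,A_m$ be commuting linear operators of norm at most one on a normed space, and let $u_t=\sum_jA_j^tg_j$. For every integer $t\ge0$,*
$$
\|u_t\|\le(2t+1)^{m-1}\max_{0\le l<m}\|u_l\|.
$$

*Proof.* We induct on $m$. The case $m=1$ is clear. Let $M$ be the maximum on the right. The sequence
$$
u_t'=u_{t+1}-A_mu_t=\sum_{j<m}A_j^t(A_j-A_m)g_j
$$
has $m-1$ terms, and $\|u_l'\|\le2M$ for $l<m-1$. Hence $\|u_{t+1}\|\le\|u_t\|+2M(2t+1)^{m-2}$. Now induct on $t$, using $(2t+1)^{m-1}+2(2t+1)^{m-2}\le(2t+3)^{m-1}$. ∎

If $V=\{0\}$, then $d_x$ is constant and (1) is trivial. Otherwise, since $d_x=d_{\Pi_Vx}$, we may take $x\in V$. Define
$$
N(x)=Z_\theta(x)Z_{\theta'}(x)\big(f_\theta(\cdot\mid x)-f_{\theta'}(\cdot\mid x)\big)\in L^1(\mathbb R).
$$
Explicitly,
$$
N(x)(y)=\sum_{k,l}e^{\bar x^\top(\alpha_k+\alpha_l')}\Big(\phi_{\sigma_k}(y-\bar x^\top\beta_k)-\phi_{\sigma_l'}(y-\bar x^\top\beta_l')\Big). \tag{2}
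$$
Let $U_b$ denote translation by $b$, which is an isometry of $L^1$. With $m=2K^2$, equation (2) has the form
$$
N(x)=\sum_{j=1}^me^{w_j^\top x}\,U_{v_j^\top x}\,g_j .
$$
Here the $g_j\in L^1$ do not depend on $x$. The $w_j$ are the slopes of the vectors $\alpha_k+\alpha_l'$, so $\|w_j\|\le2B$.

Given $z,h\in V$, put $\omega=\max_jw_j^\top h$. Apply Lemma 3 to the sequence $e^{-t\omega}N(z+th)$, with the commuting contractions $e^{w_j^\top h-\omega}U_{v_j^\top h}$. This gives
$$
\|N(z+th)\|_1\le(2t+1)^{m-1}\max_{0\le l<m}e^{(t-l)\omega}\|N(z+lh)\|_1 . \tag{3}
$$

*Step 1: from the average to a ball.* Let $\|x\|\le\rho/2$. Let $h$ be uniform on the centered ball of radius $\rho/(2m)$ in $V$. Use (3) with starting point $x+mh$, step $-h$ and $t=m$:
$$
\|N(x)\|_1\le(2m+1)^{m-1}e^{B\rho}\sum_{l=1}^m\|N(x+lh)\|_1 .
$$
For $\|z\|\le\rho$ we have $\|N(z)\|_1\le2K^2e^{2B(1+\rho)}d_z$.

Each $x+lh$ has density at most $(2m)^{4K}$ relative to the uniform law on the ball of radius $\rho$. So (D) gives $\mathbb E_h\,d_{x+lh}\le(2m)^{4K}d/\kappa$, where $d=d(\theta,\theta')$. Averaging over $h$ yields
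$$
\sup_{x\in V,\ \|x\|\le\rho/2}\|N(x)\|_1\le C\,d. \tag{4}
$$

*Step 2: from the ball to every point.* For any $x\in V$, take $t=\max\{1,\lceil2m\|x\|/\rho\rceil\}$, $h=x/t$ and $z=0$ in (3). For $l<m$ we have $\|lh\|\le\rho/2$ and $|l\omega|\le B\rho$. By (4),
$$
\|N(x)\|_1\le C(1+\|x\|)^{m-1}\,e^{\max_jw_j^\top x}\,d .
$$
The gate intercepts are at least $-B$, so
$$
Z_\theta(x)Z_{\theta'}(x)\ge e^{-2B}e^{\max_jw_j^\top x}.
$$
Dividing proves (1) with exponent $2K^2-1$.

**Remark.** If both models have constant gates, only $m=2K$ terms are needed, and the exponent is $2K-1$. This is sharp when $B\ge2K$. Take $X\sim N(0,1)$ and the experts $N(jx/r,1)$, $0\le j<2K$, with weights $2^{2-2K}\binom{2K-1}{j}$. Give the even $j$ to $\theta$ and the odd $j$ to $\theta'$. Then
$$f_\theta-f_{\theta'}=2^{2-2K}(I-U_{x/r})^{2K-1}\phi_1.$$
So $d=O(r^{1-2K})$, while $d_x$ at $x=r$ is a positive constant.

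### 4.2 The separated case

We use the compactness method for inverse bounds, as in [6], after a reduction that makes the constant independent of $p$.

Replace $V$ by a line if it is zero, and identify it isometrically with $\mathbb R^{p_0}$, where $p_0\le4K$. By (D), it suffices to prove $\min(1,D)\le Cd$ for fixed $p_0$ and the uniform design on the ball of radius $\rho$.

Subtracting $\beta_1$ from all regression vectors of both models changes neither $d$ nor $D$. So assume $\beta_1=0$. The separated parameters then form a compact set.

We need one fact: distinct normal densities are linearly independent over the polynomials in $y$. Indeed, among the terms with nonzero coefficient, the one with lexicographically largest (scale, mean) dominates as $y\to+\infty$.

Suppose the bound fails. Then there are separated $\theta_i$ and $\theta_i'\in\mathcal G$ with
$$
d(\theta_i,\theta_i')\big/\min\{1,D(\theta_i,\theta_i')\}\to0 .
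$$
Along a subsequence, $\theta_i$ converges to a separated $\theta$. Hence $P_{\theta_i'}\to P_\theta$ in total variation.

The gates are bounded below on the ball. So the joint densities of the individual experts of $\theta_i'$ are tight and uniformly integrable. Tightness bounds their regression vectors and scales from above, and uniform integrability bounds their scales from below. Along a further subsequence, therefore, $\theta_i'\to\theta'$ with $P_{\theta'}=P_\theta$.

For almost every $x$, distinct pairs $(\beta,\sigma)$ give distinct normal laws. By linear independence, each of the $K$ distinct experts of $\theta$ occurs in $\theta'$, with the same weight function on the ball. After relabeling $\theta$ and the $\theta_i$, we have $[\theta']=[\theta]$.

Put $\tau_i=\|[\theta_i']-[\theta_i]\|$. Then $\tau_i\to0$, and $d(\theta_i,\theta_i')/\tau_i\to0$ because $\tau_i\ge D(\theta_i,\theta_i')$. Pass to a subsequence on which $([\theta_i']-[\theta_i])/\tau_i$ converges to a unit vector $(\dot\alpha,\dot\beta,\dot\ell)$. By Fatou's lemma, the derivative of $f_\theta$ in this direction vanishes almost everywhere:
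$$
\sum_k\Big(\dot\pi_k+\pi_k\frac{\bar x^\top\dot\beta_k}{\sigma_k}z_k+\pi_k\dot\ell_k(z_k^2-1)\Big)\phi_{\sigma_k}(y-\bar x^\top\beta_k)=0,
\qquad z_k=\frac{y-\bar x^\top\beta_k}{\sigma_k}.
$$
Linear independence gives $\dot\ell_k=0$, $\dot\beta_k=0$ and $\dot\pi_k=0$. Then $\bar x^\top\dot\alpha_k=\dot\pi_k/\pi_k-\dot\pi_K/\pi_K=0$ on the ball. So the unit vector is zero, a contradiction.

It remains to prove (1) with $\nu=1$. If $D\ge1$, then $d\ge c$ and (1) is trivial. Otherwise Lemma 1 gives $d_x\le C(1+\|\Pi_Vx\|)D$, and $D\le Cd$. ∎

## 5. Proof of Theorem 2

We use Yatracos's minimum-distance method [12, 13]. To avoid bounds on the $\beta_k$ and $\sigma_k$, we replace the sets $\{f_\theta>f_{\theta'}\}$ by semialgebraic approximations. Constants $c_K,C_K$ depend only on $K$ and are computable.

**Test sets.** Let $m=2K^2$. For $\theta,\theta'\in\Theta_s$, equation (2) gives
$$
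\sqrt{2\pi}\,Z_\theta Z_{\theta'}(f_\theta-f_{\theta'})=\sum_{j=1}^m\varsigma_je^{Q_j},\qquad
\sqrt{2\pi}\,Z_\theta Z_{\theta'}(f_\theta+f_{\theta'})=\sum_{j=1}^me^{Q_j}.
$$
Here $\varsigma_j=\pm1$, and each $Q_j$ has the form
$$
\bar x^\top(\alpha_k+\alpha_l')-\log\sigma-(y-\bar x^\top\beta)^2/(2\sigma^2)
$$
for an expert $(\beta,\sigma)$ of one of the two models.

Let $H=\lceil\log(2mn/s)\rceil$. Define $E(t)=\sum_{i=0}^{4H}t^i/i!$ for $-H\le t\le0$, and $E(t)=0$ for $t<-H$. The Taylor remainder on $[-H,0]$ is at most $(e/4)^{4H}\le e^{-H}$. Hence $|E(t)-e^t|\le e^{-H}$ for all $t\le0$. Put
$$
A_{\theta,\theta'}=\Big\{(x,y):\ \sum_j\varsigma_jE\big(Q_j-\max_iQ_i\big)>0\Big\}.
$$
Wherever this set disagrees with $\{f_\theta>f_{\theta'}\}$, we have $|f_\theta-f_{\theta'}|\le me^{-H}(f_\theta+f_{\theta'})$. Therefore
$$P_\theta(A_{\theta,\theta'})-P_{\theta'}(A_{\theta,\theta'})\ge d(\theta,\theta')-s/n.$$

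Let $\mathcal A$ be the countable family of these sets with rational parameters. The map $\theta\mapsto P_\theta$ is continuous in total variation. So for all $\theta,\theta'\in\Theta_s$,
$$
d(\theta,\theta')\le\sup_{A\in\mathcal A}|P_\theta(A)-P_{\theta'}(A)|+s/n. \tag{5}
$$

**Complexity.** Let $\omega=(G_1,\dots,G_K,G_0)$ have independent coordinates, with $G_1,\dots,G_K$ standard Gumbel and $G_0$ standard normal. For $\vartheta=(\alpha_k,\beta_k,\sigma_k)_k$, define
$$
Y_\vartheta(x,\omega)=\bar x^\top\beta_k+\sigma_kG_0,\qquad k=\arg\max_{1\le l\le K}(\bar x^\top\alpha_l+G_l),
$$
breaking ties by the smallest index. This variable has law $P_{\vartheta,x}$. Consider the class of sets
$$
\{(x,\omega):(x,Y_\vartheta(x,\omega))\in A_{\theta,\theta'}\},\qquad\vartheta,\theta,\theta'\in\Theta_s .
$$

Fix the three supports, which can be done in $\binom ps^3$ ways. Treat each $\sigma$, $\log\sigma$ and $\sigma^{-2}$ as a separate parameter, which only enlarges the class. There are then $W=3K(2s+5)$ real parameters.

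Membership of a given $(x,\omega)$ is determined by the signs of at most $C_K$ polynomials in these parameters, each of degree at most $12H$:

- the linear comparisons that determine $k$;
- for each $k$, the polynomials $Q_j-Q_i$ and $Q_j-Q_i+H$, which have degree at most three;
- for each $k$, each maximizing index and each set of untruncated terms, the sum that defines $A_{\theta,\theta'}$.

Warren's bound [14] states that $M\ge W$ polynomials of degree at most $b$ in $W$ variables have at most $(8ebM/W)^W$ sign patterns. If $v\ge W$ points are shattered, it follows that
$$
2^v\le(ep/s)^{3s}(C_KHv/W)^W .
$$
Take logarithms and use $\log(v/W)\le v/(2W)$. The VC dimension $v$ then satisfies
$$
v\le C_Ks\big(\log(ep/s)+\log\log(en/s)\big).
$$

**Uniform deviations.** Let $P_n$ be the empirical law of the data, and let
$$
P_{n,\vartheta}(A)=\frac1n\sum_iP_{\vartheta,X_i}\{y:(X_i,y)\in A\}.
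$$
Over a class of VC dimension $v$, the expected uniform deviation of an empirical measure is at most an absolute constant times $\sqrt{v/n}$ [13, Chapters 3–4].

Apply this to the sample $(X_i,\omega_i)$. Fixing $\vartheta$ at the truth bounds the expectation of the first supremum below. Conditioning on the $X_i$ and using Jensen's inequality bounds the expectation of the second. Changing one observation changes either supremum by at most $1/n$. By McDiarmid's inequality, with probability at least $1-\delta$,
$$
\sup_{A\in\mathcal A}|P_n(A)-P_\theta(A)|\le c_K\varepsilon,\qquad
\sup_{\vartheta\in\Theta_s,\,A\in\mathcal A}|P_{n,\vartheta}(A)-P_\vartheta(A)|\le c_K\varepsilon. \tag{6}
$$

**The procedure.** Define
$$
\hat\Theta=\Big\{\vartheta\in\Theta_s:\ \sup_{A\in\mathcal A}|P_n(A)-P_{n,\vartheta}(A)|\le2c_K\varepsilon\Big\}.
$$
If $\hat\Theta$ is empty, return $\mathbb R$ and an arbitrary $\hat\theta$. Otherwise choose $\hat\theta\in\hat\Theta$. The graph of $\hat\Theta$ is Borel, so a universally measurable choice exists. Set
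$$
\hat\Delta(x)=\sup_{\vartheta\in\hat\Theta}d_x(\vartheta,\hat\theta),\qquad
\hat\Omega_q(x)=\mathrm{HD}\big(f_{\hat\theta}(\cdot\mid x),\ 1-q+\hat\Delta(x)\big).
$$

**Conclusion.** On the event (6) we have $\theta\in\hat\Theta$. By (5), every $\vartheta\in\hat\Theta$ satisfies
$$d(\vartheta,\theta)\le4c_K\varepsilon+s/n\le C_K\varepsilon.$$
Also $d_x(\theta,\hat\theta)\le\hat\Delta(x)$ for all $x$. Lemma 2(i) then gives
$$
1-q\le P_{\theta,x}(\hat\Omega_q(x))\le1-q+2\hat\Delta(x),\qquad
|\hat\Omega_q(x)|\le L_{\theta,x}\big(1-q+2\hat\Delta(x)\big).
$$
These inequalities also hold when $\hat\Delta(x)\ge q$, since the set is then $\mathbb R$. This proves (a).

The slopes of any two members of $\Theta_s$ use at most $2s$ coordinates, so $\|\Pi_Vx\|\le\sqrt2\,|x|_s$. Theorem 1 gives
$$
\hat\Delta(x)\le2\sup_{\vartheta\in\hat\Theta}d_x(\theta,\vartheta)\le C(1+|x|_s)^\nu\varepsilon .
$$
With Lemma 2(ii), this proves (b).

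Part (c) follows from the last statement of Theorem 1, since $[\hat\theta]-[\theta]$ has at most $Cs$ nonzero entries. ∎

## 6. Proof of Theorem 3

In this section constants depend only on $K$ and $q$.

**A submodel.** Let expert $k$ be $N(0,k^2)$. Give the first $K-1$ experts logit $0$, and give expert $K$ logit $u$. Its weight is $\psi(u)=e^u/(K-1+e^u)$.

The shortest set of mass $1-q$ is a centered interval. Call its length $\ell(u)$. Expert $K$ gives every centered interval strictly less mass than the other experts do. By the implicit function theorem, $\ell'$ is continuous and positive, so $\ell'\ge c$ on $[-1,1]$.

By Lemma 2(ii), if $\gamma<1-q$, a $\gamma$-accurate set at a point with logit $u$ satisfies
$$
\big||\Omega|-\ell(u)\big|\le C\gamma . \tag{7}
$$

For $S\subset\{1,\dots,p\}$ of size $s$, put $v_S=\mathbf 1_S/\sqrt s$. Let $\theta_S$ have logit $u(x)=h\,v_S^\top x$, where $0<h\le c_0/r$ and $c_0$ is a small constant.

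Let $\theta_0$ have the constant logit $a$ defined by $\psi(a)=\mathbb E\psi(hG)$, with $G\sim N(0,1)$. Taylor's theorem gives $|a|\le Ch^2$. All these parameters are separated and lie in $\Theta_s$.

**Likelihood ratios.** Reveal the indicator $W$ that expert $K$ was chosen. The law of $Y$ given $(X,W)$ is the same under all hypotheses, so it suffices to consider $(X,W)$. Let $\Lambda_S$ be the likelihood ratio of $\theta_S$ to $\theta_0$ for one such observation. Then
$$
\mathbb E_0[\Lambda_S\Lambda_T]
=1+\frac{\mathrm{Cov}\big(\psi(hv_S^\top X),\psi(hv_T^\top X)\big)}{\psi(a)(1-\psi(a))}
\le1+C_1h^2\frac{|S\cap T|}{s}. \tag{8}
$$
For the inequality, the Hermite expansion bounds the covariance by $v_S^\top v_T\,\mathrm{Var}\,\psi(hG)$. This variance is at most $h^2/16$, because $\psi$ is $\frac14$-Lipschitz.

**Part (a).** There are $M\ge(p/4s)^{s/2}$ sets of size $s$ whose pairwise intersections have size less than $s/2$ [15, Lemma 10.12]. Since $p\ge64s$, we have $M\ge4$ and $\log M\ge\frac s4\log(ep/s)$. Take
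$$h=c_0\min\Big\{1/r,\sqrt{s\log(ep/s)/n}\Big\}.$$

By (8) with $T=S$, the $n$-sample Kullback–Leibler divergence of $\theta_S$ from $\theta_0$ is at most $C_1nh^2\le\frac14\log M$. By Fano's inequality, any estimator of $S$ errs with probability at least $1/4$ for some $S$.

Under $\theta_S$, the logit at the point $rv_T$ equals $hr$ if $T=S$, and lies in $[0,hr/2]$ otherwise. Let $\gamma=chr$ with $c$ small. If the procedure is $\gamma$-accurate at all these points, then by (7) the index $T$ maximizing $|\Omega(rv_T)|$ is $S$. This proves (a).

**Part (b).** We use a sparse mixture prior, as Cai and Guo [16] do for linear functionals. Take
$$h=c_0\min\Big\{1/r,\sqrt{s\log(1+p/s^2)/n}\Big\},$$
so that $\mu:=C_1nh^2/s\le\frac12\log(1+p/s^2)$.

Let $S,T$ be independent and uniform among sets of size $s$. Hoeffding's comparison [17, Theorem 4] bounds the moment generating function of $|S\cap T|$ by that of a $\mathrm{Binomial}(s,s/p)$ variable. By (8), the $\chi^2$ divergence of the mixture of the $n$-sample laws from the null satisfies
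$$
1+\chi^2\le\mathbb Ee^{\mu|S\cap T|}\le\exp\Big(\frac{s^2}p(e^\mu-1)\Big)\le e^{1/2}.
$$
Their total variation distance is thus at most $1/2$. So the two error probabilities of any test sum to at least $1/2$.

At $x=(r/\sqrt s)(1,\dots,1)$, the logit is $hr$ under every $\theta_S$. Under $\theta_0$ it is $a\le hr/2$. By (7), the length of a $\gamma$-accurate set with $\gamma=chr$ distinguishes the two cases. This proves (b). ∎

## 7. Proof of Theorem 4

We first show that $d(\hat\theta,\theta)^2=O_P(\zeta)$. We use the discretization method of Barron, Huang, Li and Luo [18]; compare also [5].

**A bound on a lattice.** Let $J=2K(p+1)$ and $h=\sqrt{\log(4J)/n}$. Let $\mathcal N$ consist of the parameters with all coefficients in $h\mathbb Z$ and all scales in $\{B^{-1}e^{j/n}:0\le j<M\}$, where $M=\lceil2n\log B\rceil+1$. The weights
$$
w(\vartheta)=\tfrac12M^{-K}(4J)^{-\|\vartheta\|_1/h}
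$$
sum to at most one over $\mathcal N$, because $(1+\frac2{4J-1})^J<2$.

The Hellinger affinity of $P_\vartheta$ and $P_\theta$ is at most $\sqrt{1-d^2}\le e^{-d^2/2}$, where $d=d(\vartheta,\theta)$. Hence
$$
\mathbb E\exp\Big(\tfrac n2\big(R_n(\theta)-R_n(\vartheta)+d(\vartheta,\theta)^2\big)\Big)\le1 .
$$
By Markov's inequality and a weighted union bound, with probability at least $1-1/n$,
$$
d(\vartheta,\theta)^2\le R_n(\vartheta)-R_n(\theta)+2h\|\vartheta\|_1+\frac{C\log n}{n}\qquad\text{for all }\vartheta\in\mathcal N. \tag{9}
$$
By (SG) and $\log p=o(n)$, we also have $\max_j\frac1n\sum_i\bar X_{ij}^2\le C$ with probability tending to one. Work on both events.

**Rounding.** Round each coefficient of $\hat\theta$ to an adjacent point of $h\mathbb Z$, independently and without bias. Round each scale up to its grid. Call the result $\tilde\theta$, and write $\tilde{\mathbb E}$ for expectation over the rounding.

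A coefficient $b$ acquires variance at most $h|b|$, and $\tilde{\mathbb E}\|\tilde\theta\|_1=\|\hat\theta\|_1$. By Lemma 1,
$$
\tilde{\mathbb E}\,d(\tilde\theta,\hat\theta)^2\le C\big(h\|\hat\theta\|_1+n^{-2}\big).
$$

At observation $i$, write $\hat\phi_k,\tilde\phi_k$ for the expert densities. Jensen's inequality gives
$$
\log\frac{f_{\hat\theta}}{f_{\tilde\theta}}\le\sum_k\gamma_{ik}\Big(\log\frac{\hat\pi_k}{\tilde\pi_k}+\log\frac{\hat\phi_k}{\tilde\phi_k}\Big).
$$
The Hessian of log-sum-exp is at most the identity, and $1/B\le\hat\sigma_k\le\tilde\sigma_k\le e^{1/n}\hat\sigma_k$. Therefore
$$
\tilde{\mathbb E}\log\frac{\hat\pi_k}{\tilde\pi_k}\le\frac12\sum_l\mathrm{Var}(\bar X_i^\top\tilde\alpha_l),\qquad
\tilde{\mathbb E}\log\frac{\hat\phi_k}{\tilde\phi_k}\le\frac1n+\frac{B^2}2\mathrm{Var}(\bar X_i^\top\tilde\beta_k).
$$
Averaging over $i$ gives $\tilde{\mathbb E}R_n(\tilde\theta)\le R_n(\hat\theta)+Ch\|\hat\theta\|_1+1/n$.

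Now average (9) over $\tilde\theta$ and use the triangle inequality:
$$
d(\hat\theta,\theta)^2\le2\big(R_n(\hat\theta)-R_n(\theta)+C_2h\|\hat\theta\|_1\big)+C\log n/n .
$$
If $\lambda_\alpha,\lambda_\beta\ge C_2h$, the bracket is at most $\mathrm{pen}(\theta)=O(\zeta)$. Thus $d(\hat\theta,\theta)=O_P(\sqrt\zeta)$. By Theorem 1,
$$
\sup_x\,(1+\|x\|)^{-\nu}d_x(\hat\theta,\theta)=O_P(\sqrt\zeta). \tag{10}
$$

**The corrections.** Stationarity in $\beta_k$ gives $\|\frac1n\sum_iS_{ik}\|_\infty\le\lambda_\beta$. So
$$|\hat\Gamma_k-\bar x^\top\hat\beta_k|\le L_0\lambda_\beta\|\bar x\|.$$

From $\gamma_{ik}=\hat\pi_k\hat\phi_k/f_{\hat\theta}$ we get $z_{ik}^2/2\le\log B-\log\gamma_{ik}-\log f_{\hat\theta}(Y_i\mid X_i)$. Hence
$$
\frac1{2n}\sum_{i,k}\gamma_{ik}z_{ik}^2\le\log(KB)+R_n(\hat\theta)\le\log(KB)+R_n(\theta)+\mathrm{pen}(\theta)=O_P(1).
$$
The last step uses $R_n(\theta)\ge-\log B$ and the entropy bound $\mathbb ER_n(\theta)\le\log K+\frac12\log(2\pi eB^2)$.

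Since $\max_i\|\bar X_i\|_\infty^2=O_P(\log(np))$, it follows that, uniformly in $x$,
$$
b_k^2-\hat\sigma_k^2\le\|\bar x\|^2\,O_P(\log(np)/n).
$$
Both $\lambda_\beta$ and $\sqrt{\log(np)/n}$ are $O(\sqrt\zeta)$. By Lemma 1,
$$\mathrm{TV}(\tilde f_x,f_{\hat\theta}(\cdot\mid x))\le\|\bar x\|\,O_P(\sqrt\zeta).$$
Together with (10) and Lemma 2, this proves the theorem. ∎

## 8. Proof of Theorem 5

We correct with the full Fisher information, because the one-block correction of [1] does not give normality under the hypotheses stated there.

To see this, take $X\sim N(0,I_n)$ and $K=2$, with all true coefficients zero and unit scales. Let $\hat\theta$ equal the truth except that $\hat\beta_1=-\hat\beta_2$ has slope $n^{-1/3}e_1$. Then (A1) holds. With $t=n^{-1/3}$, the first slope coordinate of the $\beta_1$-score has mean
$$
\mathbb E\big[(\tfrac12+\tfrac t2X_1Y)(Y-tX_1)X_1\big]+O(t^3)=O(t^3),
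$$
where $X_1$ here denotes the first coordinate of $X$. The other coordinates have mean zero. At $x=e_1$ the correction is therefore $O_P(\sqrt{\log n/n})$, and the bias $n^{-1/3}$ remains.

**Construction.** Suppose for notational convenience that there are $2n$ observations. Compute the estimator $\hat\theta$ of Theorem 2 on one half, with $\delta=1/p$. Then $\varepsilon=O(\sqrt{s\log p/n})$. Index the other half by $i\le n$.

Let $M_i$ be the linear map that sends $[\theta]$ to the vector $t\in\mathbb R^{3K-1}$ of log-odds, means and log-scales at $X_i$. Let $g_t$ be the corresponding mixture density, $\mathsf s_t=\nabla_t\log g_t$ its score, and $J(t)$ its Fisher information. Put
$$
\hat t_i=M_i[\hat\theta],\qquad\hat I=\frac1n\sum_iM_i^\top J(\hat t_i)M_i,\qquad\lambda=C_0\sqrt{\log p/n},
$$
where $C_0$ is a large constant. Let $\hat u$ minimize $u^\top\hat Iu$ subject to
$$
\|\hat Iu-\xi\|_\infty\le\lambda,\qquad|\xi^\top\hat Iu-1|\le\lambda,\qquad\frac1n\sum_i\|M_iu\|^4\le C_0. \tag{11}
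$$
Set $\hat u=0$ if (11) is infeasible. This program adapts those of [19, 20]. Finally, define
$$
w_i=M_i\hat u,\qquad W_i=w_i^\top\mathsf s_{\hat t_i}(Y_i),\qquad
\hat\Gamma=\xi^\top[\hat\theta]+\frac1n\sum_iW_i,\qquad\hat v=\hat u^\top\hat I\hat u .
$$

Condition on the first half, and work on the event of Theorem 2(c). For large $n$, the estimate $\hat\theta$ is separated with $2B$ in place of $B$.

**Feasibility and variance.** Let $\bar I=\mathbb E\hat I$. For a unit vector $w$, define $\theta_\tau$ by $[\theta_\tau]=[\hat\theta]+\tau w$, keeping $\hat\alpha_K$ fixed. For small $\tau>0$ we have $D(\hat\theta,\theta_\tau)=\tau$. Theorem 1 and the Cauchy–Schwarz inequality give
$$
c\le\lim_{\tau\downarrow0}\frac{d(\hat\theta,\theta_\tau)}\tau
=\frac12\,\mathbb E\int\big|(M_1w)^\top\mathsf s_{\hat t_1}\big|\,g_{\hat t_1}\le\frac12\sqrt{w^\top\bar Iw}.
$$
Lemma 1 supplies the domination needed to take the limit. It follows that $u^*=\bar I^{-1}\xi$ has norm at most $C$.

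The score is a conditional expectation of the score with the expert label observed. Hence $\|J(\hat t_i)\|_{\rm op}\le C$. By (SG), $\|M_iw\|$ has sub-Gaussian norm at most $C\|w\|$. So each coordinate of $\hat Iu^*$, and also $\xi^\top\hat Iu^*$, is an average of independent variables of bounded sub-exponential norm.

Bernstein's inequality and a union bound show that $u^*$ satisfies the first two constraints in (11) with probability tending to one. Chebyshev's inequality gives the third, and also $\xi^\top\hat I\xi\le C$. On this event,
$$
(1-\lambda)^2\le(\xi^\top\hat I\hat u)^2\le(\xi^\top\hat I\xi)\,\hat v,\qquad\hat v\le\frac Cn\sum_i\|w_i\|^2\le C\sqrt{C_0}.
$$
Thus $\hat v$ is bounded above and away from zero.

**Expansion.** Now condition also on the $X_i$. The $w_i$ are then fixed, and the $W_i$ are independent. Put
$$
e_i=M_i([\theta]-[\hat\theta]),\qquad r_i=1+\|e_i\|+\max_{k,l}|\bar X_i^\top(\beta_k-\beta_l)|.
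$$
Let $t$ lie on the segment from $\hat t_i$ to $\hat t_i+e_i$. Let $z_k$ be the standardized residual of $y$ for component $k$ of $g_t$. By direct differentiation, $g_t(y)$ and its first two derivatives in $t$ are bounded by $C\sum_k(1+z_k^4)e^{-z_k^2/2}$. Also $\|\mathsf s_{\hat t_i}(y)\|\le C(r_i^2+z_k^2)$ for every $k$.

The true density of $Y_i$ is $g_{\hat t_i+e_i}$. Expanding it about $g_{\hat t_i}$, and using $\int\mathsf s_{\hat t_i}g_{\hat t_i}=0$, gives
$$
\begin{aligned}
\big|\mathbb EW_i-w_i^\top J(\hat t_i)e_i\big|&\le C\|w_i\|\,\|e_i\|^2r_i^6,\\
\big|\mathrm{Var}\,W_i-w_i^\top J(\hat t_i)w_i\big|&\le C\|w_i\|^2\|e_i\|\,r_i^6,\\
\mathbb E|W_i|^3&\le C\|w_i\|^3r_i^6 .
\end{aligned}
$$
By (SG), every fixed moment of $r_i$ and of $\|e_i\|/\varepsilon$ is bounded. Hölder's inequality and the third constraint in (11) give
$$
\frac1n\sum_i\|w_i\|^j\|e_i\|^{3-j}r_i^6=O_P(\varepsilon^{3-j}),\qquad j=1,2,3 .
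$$

The case $j=1$ yields
$$
\hat\Gamma-\xi^\top[\theta]=\frac1n\sum_i(W_i-\mathbb EW_i)+(\hat I\hat u-\xi)^\top([\theta]-[\hat\theta])+O_P(\varepsilon^2).
$$
The middle term is at most $C\lambda\sqrt s\,\varepsilon$ in absolute value. So the last two terms are $O_P(s\log p/n)=o_P(n^{-1/2})$.

The cases $j=2$ and $j=3$ give
$$\frac1n\sum_i\mathrm{Var}\,W_i=\hat v+o_P(1),\qquad \frac1n\sum_i\mathbb E|W_i|^3=O_P(1).$$
The Berry–Esseen theorem, applied conditionally, completes the proof. ∎
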